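\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tq}{\widetilde q}
\newcommand{\tr}{\widetilde r}

\begin{document}

\title[Optimal Strichartz estimates in Wiener amalgam spaces]
{The optimal range of Strichartz estimates in Wiener amalgam spaces for the wave propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents for which the wave propagator $e^{it\sqrt{-\Delta}}$ maps $\dot H^\sigma(\R^n)$, $n\ge2$, into the Wiener amalgam space $W(\tq,q)_tW(\tr,r)_x$. The four Lebesgue exponents range over $[1,\infty]$, the regularity is arbitrary, and every endpoint is decided. This improves a theorem of Kim, Koh and Seo, who gave sufficient conditions when $n\ge3$, $n/4<\sigma<(n-1)/2$, $\tq<q$ and $r\le\tr$. In particular, the local and the global exponents can be chosen independently among the classical Strichartz pairs of a given regularity. The proof uses a frequency-localized time-decay estimate which has no singularity at $t=0$. We also deduce retarded estimates and apply them to nonlinear wave equations.
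\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The classical \textit{Strichartz estimates} for the wave equation in $\R^n$, $n\ge2$, read
\begin{equation}\label{classi}
\|e^{it\sqrt{-\Delta}}f\|_{L^q_tL^r_x}\lesssim\|f\|_{\dot H^\sigma},\qquad \frac1q+\frac nr=\frac n2-\sigma.
\end{equation}
Call $(q,r)$ \textit{wave-admissible} if
\begin{equation}\label{admi}
2\le q,r\le\infty,\qquad \frac2q+\frac{n-1}r\le\frac{n-1}2,\qquad (q,r,n)\ne(2,\infty,3),
\end{equation}
and \textit{sharp} if moreover the middle inequality is an equality. Call a pair $(q,r)\in[1,\infty]^2$ \textit{exceptional} if
\[
r=\infty\quad\text{and}\quad q\notin(q_n,\infty),\qquad\text{where}\quad q_n=\max\Big\{2,\frac4{n-1}\Big\}.
\]
Then \eqref{classi} holds exactly for the wave-admissible pairs which are not exceptional. For $r<\infty$ see \cite{Str,LS,KT}, and for $r=\infty$ see \cite{MS,FW,GLNY}.

The purpose of this paper is to give an equally complete answer in Wiener amalgam spaces. These spaces, which go back to Feichtinger \cite{F}, have one exponent for local integrability and another for decay. Cordero and Nicola \cite{CN,CN2} developed Strichartz estimates in this setting for the Schr\"odinger propagator. Later work treats regular data \cite{KKS}, potentials \cite{Tak} and the Dirac flow \cite{KLS}.

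For the wave propagator there are two earlier results close to ours. Tao \cite[Proposition 3.3]{T} proved frequency-localized estimates in $L^q_tW(2,r)_x$ for sharp pairs $(q,r)$. Kim, Koh and Seo \cite[Theorem 1.1]{KKS2} considered the general estimate
\begin{equation}\label{T}
\|e^{it\sqrt{-\Delta}}f\|_{W(\tq,q)_tW(\tr,r)_x}\lesssim\|f\|_{\dot H^\sigma}.
\end{equation}
They proved it when $n\ge3$, $\frac n4<\sigma<\frac{n-1}2$, $2\le\tq<q<\infty$, $r\le\tr$, $\frac1q+\frac nr=\frac n2-\sigma$, and
\begin{equation}\label{old}
\frac1{\tq}+\frac{n-1}{\tr}>\frac n2-\sigma,\qquad
\frac1{\tr}>\max\Big\{\frac{n+1-4\sigma}4,\ \frac{n-1-2\sigma}{2n}\Big\}.
\end{equation}
We know of no later enlargement of this range beyond the interpolation with \eqref{classi} already noted in \cite{KKS2}.

The argument of \cite{KKS2} applies Young's inequality to the kernel of $|\nabla|^{-2\sigma}e^{it\sqrt{-\Delta}}$, so it uses only the size of that kernel. We work with one dyadic frequency at a time, which lets us use the conservation of the $L^2$ norm as well. Our main observation is that the decay estimate from $W(p',1)$ to $W(p,\infty)$ has no singularity at $t=0$ when $2\le p\le4$. The Keel--Tao theorem can then be applied to the propagator sampled at one arbitrary time in each unit interval. This gives estimates with $\tq=\infty$, which supply the missing extreme points of the optimal range.

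We now fix the definitions. For $m\in\Z^d$ let $Q_m=m+[0,1)^d$, and write $I_k=[k,k+1)$ when $d=1$. For $1\le p,q\le\infty$ we put
\[
\|f\|_{W(p,q)}=\big\|\,\|f\|_{L^p(Q_m)}\big\|_{\ell^q_m}.
\]
This is equivalent to the norm defined with a smooth window in \cite{KKS2}, and $W(p,p)=L^p$. The space-time norm in \eqref{T} will be abbreviated as
\[
\|u\|_{\tq,q;\tr,r}=\big\|\,\|u(\cdot,t)\|_{W(\tr,r)_x}\big\|_{W(\tq,q)_t}.
\]
We need the following standard facts (see \cite{F,H}).
\begin{itemize}
\item \textit{Inclusion.} For $p_1\le p_0$ and $q_1\ge q_0$,
\begin{equation}\label{incl}
\|f\|_{W(p_1,q_1)}\le\|f\|_{W(p_0,q_0)}.
\end{equation}
\item \textit{Convolution.} For $1+\frac1p=\frac1{p_0}+\frac1{p_1}$ and $1+\frac1q=\frac1{q_0}+\frac1{q_1}$,
\begin{equation}\label{young}
\|f*g\|_{W(p,q)}\lesssim\|f\|_{W(p_0,q_0)}\|g\|_{W(p_1,q_1)}.
\end{equation}
\item \textit{Interpolation.} By H\"older's inequality, $\log\|f\|_{W(p,q)}$ is a convex function of $(\frac1p,\frac1q)$, and $\log\|u\|_{\tq,q;\tr,r}$ is a convex function of $(\frac1{\tq},\frac1q,\frac1{\tr},\frac1r)$.
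\item \textit{Duality.} For $p,q<\infty$, the dual of $W(p,q)$ is $W(p',q')$.
\end{itemize}

\subsection{Strichartz estimates in Wiener amalgam spaces}
Write $\delta(p)=\frac12-\frac1p$ and $p_*=\max\{p,2\}$, and set
\begin{equation}\label{sig}
\begin{aligned}
\sigma_-&=\max\Big\{n\delta(\tr_*)-\frac1{\tq_*},\ \ \frac{n+1}2\,\delta(\tr_*),\ \ \delta(\tr_*)+\frac1q\Big\},\\
\sigma_+&=n\delta(r)-\frac1q.
\end{aligned}
\end{equation}
Let $\mathcal S_0$ be the class of $f$ with $\widehat f\in C_0^\infty(\R^n\setminus\{0\})$. Here is our main result.

\begin{thm}\label{thm1}
Let $n\ge2$, $\sigma\in\R$ and $1\le\tq,q,\tr,r\le\infty$. Then \eqref{T} holds for all $f\in\mathcal S_0$ if and only if the following three conditions are satisfied:
\begin{enumerate}
\item[(i)] $(q,r)$ is wave-admissible;
\item[(ii)] $\sigma\le\sigma_+$, with strict inequality if $(q,r)$ is exceptional;
\item[(iii)] $\sigma\ge\sigma_-$, with strict inequality if $(\tq,\tr)$ is exceptional.
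\end{enumerate}
\end{thm}

These conditions force $0\le\sigma<n/2$. The estimate therefore extends to all of $\dot H^\sigma\subset L^{2n/(n-2\sigma)}$ by density and Fatou's lemma.

The third term in $\sigma_-$ is the only one that couples local and global exponents. It is redundant on the scaling line $\sigma=\sigma_+$ considered in \cite{KKS2}. Indeed, there \eqref{admi} gives $\frac1q\le\frac{n-1}{n+1}\sigma$, while the second term requires $\delta(\tr_*)\le\frac2{n+1}\sigma$. Thus we have the following.

\begin{cor}\label{cor1}
Let $n\ge2$, and let $(q,r,\sigma)$ be such that \eqref{classi} holds. For $2\le\tq\le\infty$ and $2\le\tr<\infty$, the estimate \eqref{T} holds if and only if
\begin{equation}\label{new}
\frac1{\tq}+\frac n{\tr}\ge\frac n2-\sigma\qquad\text{and}\qquad\frac1{\tr}\ge\frac{n+1-4\sigma}{2(n+1)}.
\end{equation}
In particular, it holds whenever \eqref{classi} also holds for $(\tq,\tr,\sigma)$.
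\end{cor}

\begin{rem}
Both conditions in \eqref{new} are weaker than their counterparts in \eqref{old}. The restrictions $n\ge3$, $\frac n4<\sigma<\frac{n-1}2$, $\tq<q$ and $r\le\tr$ have also disappeared. For instance, when $n=3$,
\begin{equation}\label{ex}
\Big(\sum_{k\in\Z}\ \sup_{t\in I_k}\sum_{m\in\Z^3}\|e^{it\sqrt{-\Delta}}f\|_{L^3(Q_m)}^4\Big)^{1/4}\lesssim\|f\|_{\dot H^{1/2}}.
\end{equation}
This has the local exponents of the Sobolev bound in $L^\infty_tL^3_x$ and the decay of Strichartz's bound in $L^4_{t,x}$. By contrast, every estimate obtained from \cite[Theorem 1.1]{KKS2} and \eqref{classi} by interpolation and inclusion has $\tq\le q$.
\end{rem}

Theorem \ref{thm1} also yields retarded estimates.

\begin{thm}\label{thm2}
Let $n\ge2$, and let $(\tq,q,\tr,r,\sigma)$ and $(\tq_1,q_1,\tr_1,r_1,\sigma_1)$ both satisfy the conditions of Theorem \ref{thm1}. If $\max\{q,q_1\}>2$ and $\max\{\tq,\tq_1\}>2$, then
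\begin{equation}\label{reta}
\bigg\|\int_0^te^{i(t-s)\sqrt{-\Delta}}|\nabla|^{-\sigma-\sigma_1}F(\cdot,s)\,ds\bigg\|_{\tq,q;\tr,r}\lesssim\|F\|_{\tq_1',q_1';\tr_1',r_1'}.
\end{equation}
\end{thm}

\begin{rem}
The lack of a Christ--Kiselev lemma for amalgam spaces is mentioned as an obstacle in \cite{KKS2}. We get around it by using the ordinary lemma twice, once at each scale. We do not claim that Theorem \ref{thm2} is optimal. It complements the retarded estimates of \cite{KKS2}, which allow some non-admissible pairs.
\end{rem}

\subsection{Application to nonlinear wave equations}
Consider in $\R^3$ the problem
\begin{equation}\label{eq}
\partial_t^2u-\Delta u=F_\kappa(u),\qquad (u,\partial_tu)|_{t=0}=(f,g)\in\dot H^\sigma\times\dot H^{\sigma-1},
\end{equation}
where $F_\kappa(0)=0$ and $|F_\kappa(u)-F_\kappa(v)|\lesssim(|u|+|v|)^{\kappa-1}|u-v|$. Solutions in amalgam spaces were studied in \cite{KKS2} for $0<\sigma\le\frac12$ and $\kappa<1+\frac1{1-\sigma}$. Our endpoint estimates reach the critical power, and a single solution space serves for a whole interval of powers.

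\begin{thm}\label{thm3}
Let $n=3$, $0<\sigma\le\frac12$ and $1+\frac2{3-2\sigma}\le\kappa\le1+\frac1{1-\sigma}$. For each $(f,g)$ there is $T\in(0,1]$ such that \eqref{eq} has a unique solution in
\[
X_T=L^{2/\sigma}\big([0,T];W(\tfrac2{1-\sigma},\tfrac6{3-2\sigma})\big).
\]
It lies in $C([0,T];\dot H^\sigma)\cap C^1([0,T];\dot H^{\sigma-1})$, and $\|\mathbf 1_{[0,T]}u\|_{\tq,q;\tr,r}<\infty$ for all exponents allowed by Theorem \ref{thm1} with this $\sigma$. If $(\sigma,\kappa)=(\frac12,3)$ and the data are small, the solution is global and these norms are finite with $T=\infty$.
\end{thm}

Well-posedness at the critical power is due to Lindblad and Sogge \cite{LS}. What is added here is the control of the solution in amalgam spaces.

\

\noindent\textit{Outline of the paper.}
Section \ref{sec2} reduces the sufficiency part of Theorem \ref{thm1} to an estimate at a single high frequency, Proposition \ref{prop1}. Section \ref{sec3} contains the time-decay estimates, from which that proposition is derived in Section \ref{sec4}. Necessity is shown in Section \ref{sec5}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec6} and \ref{sec7}.

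\

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and the frequency parameters involved, and $A\sim B$ if $A\lesssim B\lesssim A$. We fix $\beta\in C_0^\infty((\frac14,4))$ with $0\le\beta\le1$ and $\beta=1$ on $[\frac12,2]$, and put
\[
U(t)=e^{it\sqrt{-\Delta}},\qquad U_\lambda(t)=U(t)\beta(|\nabla|/\lambda).
\]

\section{Homogeneous estimates}\label{sec2}

Here we show that (i)--(iii) imply \eqref{T}. We use the single-frequency form of the classical estimates: for $1\le q,r\le\infty$,
\begin{equation}\label{single}
\|U_\lambda(t)f\|_{L^q_tL^r_x}\lesssim\lambda^{n\delta(r)-1/q}\|f\|_{L^2}
\end{equation}
holds if and only if $(q,r)$ is wave-admissible. See \cite{KT}, and for the failure at $(q,r,n)=(2,\infty,3)$ see \cite{MS} and \cite[Theorem 3.1]{T3}. The amalgam counterpart is the next proposition, whose proof is postponed to Section \ref{sec4}.

\begin{prop}\label{prop1}
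Let $(q,r)$ be wave-admissible and $2\le\tq,\tr\le\infty$. If $\tr=\infty$, assume that $\tq>q_n$. Then for $\lambda\ge1$
\begin{equation}\label{loc}
\|U_\lambda(t)f\|_{\tq,q;\tr,r}\lesssim\lambda^{\sigma_-}\|f\|_{L^2}.
\end{equation}
\end{prop}

We also need amalgam versions of the inequalities of Bernstein and of Littlewood--Paley.

\begin{lem}\label{bern}
Let $\lambda\ge1$ and $u=U(t)f$, where $f\in L^2$ and $\operatorname{supp}\widehat f\subset\{|\xi|\le4\lambda\}$. For $1\le a\le\tq\le\infty$, $1\le b\le\tr\le\infty$ and $1\le q,r\le\infty$,
\[
\|u\|_{\tq,q;\tr,r}\lesssim\lambda^{\frac1a-\frac1{\tq}+n(\frac1b-\frac1{\tr})}\|u\|_{a,q;b,r}.
\]
\end{lem}

\begin{proof}
Take $\phi\in\mathcal S(\R)$ and $\psi\in\mathcal S(\R^n)$ whose Fourier transforms equal $1$ on the ball of radius $4$. Put $\phi_\lambda=\lambda\phi(\lambda\,\cdot)$ and $\psi_\lambda=\lambda^n\psi(\lambda\,\cdot)$. Then $u=(\psi_\lambda\otimes\phi_\lambda)*u$. Since $\lambda\ge1$, rapid decay gives
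\[
\|\phi_\lambda\|_{W(p,1)}\lesssim\lambda^{1/p'},\qquad\|\psi_\lambda\|_{W(p,1)}\lesssim\lambda^{n/p'}\qquad(1\le p\le\infty).
\]
Now use Minkowski's inequality and \eqref{young}, first in $x$ and then in $t$.
\end{proof}

For fixed $q,r$, all the norms $\|u\|_{\tq,q;\tr,r}$ lie between $\|u\|_{1,q;1,r}$ and $\|u\|_{\infty,q;\infty,r}$. The case $\lambda=1$ of the lemma therefore shows that
\begin{equation}\label{low}
\|U(t)f\|_{\tq,q;\tr,r}\sim\|U(t)f\|_{L^q_tL^r_x}\quad\text{if}\quad\operatorname{supp}\widehat f\subset\{|\xi|\le4\}.
\end{equation}

\begin{lem}\label{LP}
Let $2\le b<\infty$ and $2\le r\le\infty$. For finitely many Schwartz functions $g_j$, $j\ge0$, with $\operatorname{supp}\widehat{g_j}\subset\{2^{j-1}\le|\xi|\le2^{j+1}\}$,
\[
\Big\|\sum_jg_j\Big\|_{W(b,r)}\lesssim\Big(\sum_j\|g_j\|_{W(b,r)}^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Choose $\zeta\in\mathcal S(\R^n)$ with $|\zeta|\ge1$ on $Q_0$ and $\operatorname{supp}\widehat\zeta\subset\{|\xi|\le\frac14\}$, and let $\zeta_m=\zeta(\cdot-m)$. The Fourier transform of $\zeta_mg_j$ is supported in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. Hence the Littlewood--Paley inequality in $L^b$ gives
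\[
\Big\|\sum_jg_j\Big\|_{L^b(Q_m)}\le\Big\|\sum_j\zeta_mg_j\Big\|_{L^b}\lesssim\Big(\sum_j\|\zeta_mg_j\|_{L^b}^2\Big)^{1/2}.
\]
Take the $\ell^r_m$ norm and move it inside the $\ell^2_j$ norm, which is allowed since $r\ge2$. To finish, note that
\[
\|\zeta_mg_j\|_{L^b}\lesssim\sum_{l\in\Z^n}(1+|m-l|)^{-n-1}\|g_j\|_{L^b(Q_l)}
\]
and apply Young's inequality on $\Z^n$.
\end{proof}

Assume now (i)--(iii). Replacing $(\tq,\tr)$ by $(\tq_*,\tr_*)$ leaves these conditions unchanged and can only increase the left side of \eqref{T}. So we may assume $\tq,\tr\ge2$. Let $f=\sum_{j\in\Z}f_j$ be a smooth Littlewood--Paley decomposition of $f\in\mathcal S_0$, with $\widehat{f_j}$ supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Put $u_j=U(t)f_j=U_{2^j}(t)f_j$.

\subsection{Low frequencies}
By \eqref{low} it suffices to bound $\sum_{j<0}u_j$ in $L^q_tL^r_x$. If $\sigma=\sigma_+$, then $(q,r)$ is not exceptional and \eqref{classi} applies. If $\sigma<\sigma_+$, then \eqref{single} gives
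\[
\sum_{j<0}\|u_j\|_{L^q_tL^r_x}\lesssim\sum_{j<0}2^{j(\sigma_+-\sigma)}\|f\|_{\dot H^\sigma}\lesssim\|f\|_{\dot H^\sigma}.
\]

\subsection{High frequencies when $\tr<\infty$}
We use Lemma \ref{LP}, then Minkowski's inequality (recall that $\tq,q\ge2$), and then Proposition \ref{prop1}:
\[
\Big\|\sum_{j\ge0}u_j\Big\|_{\tq,q;\tr,r}^2\lesssim\sum_{j\ge0}\|u_j\|_{\tq,q;\tr,r}^2\lesssim\sum_{j\ge0}2^{2j\sigma_-}\|f_j\|_{L^2}^2\lesssim\|f\|_{\dot H^\sigma}^2.
\]

\subsection{High frequencies when $\tr=\infty$}
By (i) we have $\frac12+\frac1q\le\frac{n+1}4$, and so
\begin{equation}\label{siginf}
\sigma_-=\begin{cases}
\frac n2-\frac1{\tq}&\text{if }\tq>q_n,\\[2pt]
\frac n2-\frac1{q_n}=\max\{\frac{n-1}2,\frac{n+1}4\}&\text{if }\tq\le q_n.
\end{cases}
\end{equation}

Suppose first that $q_n<\tq<\infty$. As for the classical $L^q_tL^\infty_x$ estimates (cf.\ \cite{FW}), interpolation replaces Littlewood--Paley theory. Let $\frac1{a_\pm}=\frac1{\tq}\pm\varepsilon$, with $\varepsilon>0$ so small that $q_n<a_\pm<\infty$. Put $h_j(t)=\|u_j(t)\|_{W(\infty,r)}$. Since $\tq>2$, we have $(L^{a_+},L^{a_-})_{1/2,2}=L^{\tq,2}\subset L^{\tq}$. The discrete $J$-method \cite[Chapter 3]{BL}, with parameters $2^{-2\varepsilon j}$, then gives
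\[
\Big\|\sum_{j\ge0}h_j\Big\|_{L^{\tq}(I_k)}\lesssim\sum_\pm\Big(\sum_{j\ge0}2^{\pm2\varepsilon j}\|h_j\|_{L^{a_\pm}(I_k)}^2\Big)^{1/2}
\]
uniformly in $k$. Take the $\ell^q_k$ norm and move it inside the $\ell^2_j$ norm. By Proposition \ref{prop1} and \eqref{siginf},
\[
\|h_j\|_{W(a_\pm,q)}\lesssim2^{j(\frac n2-\frac1{\tq}\mp\varepsilon)}\|f_j\|_{L^2}.
\]
Therefore
\begin{equation}\label{highinf}
\Big\|\sum_{j\ge0}u_j\Big\|_{\tq,q;\infty,r}\lesssim\Big(\sum_{j\ge0}2^{2j(\frac n2-\frac1{\tq})}\|f_j\|_{L^2}^2\Big)^{1/2}\lesssim\|f\|_{\dot H^\sigma}.
\end{equation}

If $\tq\le q_n$, then $\sigma>\frac n2-\frac1{q_n}$ by (iii). Choose $a\in(q_n,\infty)$ with $\frac n2-\frac1a\le\sigma$, and use \eqref{incl} and \eqref{highinf} with $a$ in place of $\tq$. The case $\tq=\infty$ does not occur, since (iii) would give $\sigma>\frac n2\ge\sigma_+$. This proves sufficiency, given Proposition \ref{prop1}.

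\section{Time-decay estimates}\label{sec3}

Let $K_\lambda(\cdot,t)$ be the convolution kernel of either $U_\lambda(t)$ or $U_\lambda(t)U_\lambda(0)^*$. For every $N$ it obeys the well-known bound
\begin{equation}\label{ker}
|K_\lambda(x,t)|\lesssim_N\lambda^n(1+\lambda|t|)^{-\frac{n-1}2}\big(1+\lambda\big||x|-|t|\big|\big)^{-N}
\end{equation}
(see, e.g., \cite[Section 3]{T}). We recall the reason. By scaling let $\lambda=1$; the bound is trivial if $|x|+|t|\le1$. If $|x|\le|t|/2$ or $|x|\ge2|t|$, the phase $x\cdot\xi+t|\xi|$ has gradient of size $|x|+|t|$, so $K_1$ decays rapidly. If $|x|\sim|t|\gtrsim1$, use polar coordinates and
\[
\int_{\mathbb S^{n-1}}e^{iy\cdot\omega}d\omega=\sum_\pm e^{\pm i|y|}c_\pm(|y|),\qquad|c_\pm^{(l)}(s)|\lesssim_l s^{-\frac{n-1}2-l}\quad(s\gtrsim1),
\]
and integrate by parts in the radial variable.

For $p=2$, the large-time part of the next estimate is in \cite[Section 3]{T}, and our computation for large times is the same as the one there. What matters to us is that the bound persists down to $t=s$ for all $p\le4$.

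\begin{prop}\label{decay}
For $2\le p\le4$, $\lambda\ge1$ and $s,t\in\R$,
\[
\|U_\lambda(t)U_\lambda(s)^*g\|_{W(p,\infty)}\lesssim\lambda^{\frac{n-1}2+2\delta(p)}(1+|t-s|)^{-\frac{n-1}2}\|g\|_{W(p',1)}.
\]
\end{prop}

\begin{proof}
We may take $s=0$. Suppose $|t|\le1$. By the usual Bernstein inequality, $U_\lambda(t)$ maps $L^2$ to $L^p$ with norm $O(\lambda^{n\delta(p)})$. Hence, by \eqref{incl},
\[
\|U_\lambda(t)U_\lambda(0)^*g\|_{W(p,\infty)}\le\|U_\lambda(t)U_\lambda(0)^*g\|_{L^p}\lesssim\lambda^{2n\delta(p)}\|g\|_{W(p',1)}.
\]
This suffices, because $2n\delta(p)\le\frac{n-1}2+2\delta(p)$ is equivalent to $p\le4$.

Suppose $|t|\ge1$. Any sphere meets a unit cube in a set of surface measure $O(1)$. So \eqref{ker} and polar coordinates give, uniformly in $m$,
\begin{align*}
\|K_\lambda(\cdot,t)\|_{L^{p/2}(Q_m)}
&\lesssim\lambda^{\frac{n+1}2}|t|^{-\frac{n-1}2}\Big(\int_0^\infty\big(1+\lambda\big|\rho-|t|\big|\big)^{-p}d\rho\Big)^{2/p}\\
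&\lesssim\lambda^{\frac{n+1}2-\frac2p}|t|^{-\frac{n-1}2}.
\end{align*}
Since $\frac{n+1}2-\frac2p=\frac{n-1}2+2\delta(p)$, the claim follows from the case $W(\frac p2,\infty)*W(p',1)\subset W(p,\infty)$ of \eqref{young}.
\end{proof}

\section{Frequency-localized estimates}\label{sec4}

We now prove Proposition \ref{prop1}. It will follow by interpolating \eqref{single} with two families of estimates, one with $\tq=\infty$ and the other with $(q,r)=(\infty,2)$. Note that for a sharp pair $(q,r)$,
\begin{equation}\label{sharp}
\frac1q=\frac{n-1}2\delta(r)\qquad\text{and}\qquad n\delta(r)-\frac1q=\frac{n+1}2\delta(r)=\delta(r)+\frac1q.
\end{equation}

\subsection{The case $\tq=\infty$}
We use the abstract theorem of Keel and Tao \cite[Theorem 10.1]{KT} in the following form (see also \cite{Tag}). The dependence on $\Lambda$ comes from rescaling time.

\begin{lem}[\cite{KT}]\label{KT}
Let $H$ be a Hilbert space, $(B_0,B_1)$ a Banach couple, and $\alpha,\Lambda>0$. Suppose that the operators $V(t):H\to B_0^*$ satisfy
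\[
\|V(t)f\|_{B_0^*}\le\|f\|_H,\qquad\|V(t)V(s)^*g\|_{B_1^*}\le\Lambda|t-s|^{-\alpha}\|g\|_{B_1}
\]
for $f\in H$, $g\in B_0\cap B_1$ and $t\ne s$. If $0<\theta<1$ and $\frac1q=\frac{\alpha\theta}2\le\frac12$, then
\[
\|V(t)f\|_{L^q_t(B_\theta^*)}\le C\Lambda^{\theta/2}\|f\|_H,\qquad B_\theta=(B_0,B_1)_{\theta,2},
\]
with $C$ independent of $V$ and $\Lambda$.
\end{lem}

In our couple both the local and the global exponent vary. We do not need to identify the interpolation space, since the following embedding is enough. Its proof is the usual convexification argument for function lattices.

\begin{lem}\label{emb}
Let $2\le p<\infty$, $0<\theta<1$, $\delta(b)=\theta\delta(p)$ and $\delta(r)=\theta/2$. Then $(L^2,W(p,\infty))_{\theta,2}\subset W(b,r)$ continuously.
\end{lem}

\begin{proof}
Let $K$ and $\widetilde K$ be the $K$-functionals of the couples $(L^2,W(p,\infty))$ and $(L^1,W(\frac p2,\infty))$. If $g=g_0+g_1$, write $|g|^2=h_0+h_1$ with $h_0=\min\{|g|^2,2|g_0|^2\}$. Then $0\le h_i\le2|g_i|^2$ for $i=0,1$, and therefore
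\[
\widetilde K(\tau^2,|g|^2)\le2K(\tau,g)^2\qquad(\tau>0).
\]
Next, $\frac2b=1-\theta+\frac{2\theta}p$ and $\frac2r=1-\theta$, so H\"older's inequality gives
\[
\|h\|_{W(b/2,r/2)}\le\|h\|_{L^1}^{1-\theta}\|h\|_{W(p/2,\infty)}^\theta.
\]
As $W(\frac b2,\frac r2)$ is a Banach space, this implies $(L^1,W(\frac p2,\infty))_{\theta,1}\subset W(\frac b2,\frac r2)$; see \cite[Section 3.5]{BL}. Consequently
\begin{align*}
\|g\|_{W(b,r)}^2=\big\||g|^2\big\|_{W(b/2,r/2)}
&\lesssim\int_0^\infty\tau^{-2\theta}\widetilde K(\tau^2,|g|^2)\frac{d\tau}\tau\\
&\le2\int_0^\infty\big(\tau^{-\theta}K(\tau,g)\big)^2\frac{d\tau}\tau.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{max}
Let $(q,r)$ be a sharp pair and $0\le\delta(b)\le\frac12\delta(r)$. Then for $\lambda\ge1$
\[
\|U_\lambda(t)f\|_{\infty,q;b,r}\lesssim\lambda^{\delta(b)+1/q}\|f\|_{L^2}.
\]
\end{prop}

\begin{proof}
Put $\theta=2\delta(r)\in[0,1]$, so that $\frac1q=\frac{(n-1)\theta}4$. If $\theta=0$, the claim is Plancherel's theorem. Otherwise define $p\in[2,4]$ by $\delta(b)=\theta\delta(p)$.

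Choose arbitrary times $t_k\in I_k$, and set $V(t)=U_\lambda(t_k)$ for $t\in I_k$. It is enough to prove
\begin{equation}\label{sample}
\|V(t)f\|_{L^q_tW(b,r)_x}=\Big(\sum_k\|U_\lambda(t_k)f\|_{W(b,r)}^q\Big)^{1/q}\lesssim\lambda^{\delta(b)+1/q}\|f\|_{L^2}
\end{equation}
with a constant independent of the $t_k$. For $t\in I_k$ and $s\in I_l$ we have $|t-s|\le2(1+|t_k-t_l|)$, also when $k=l$. Hence Proposition \ref{decay} gives
\[
\|V(t)V(s)^*g\|_{W(p,\infty)}\le\Lambda|t-s|^{-\frac{n-1}2}\|g\|_{W(p',1)},\qquad\Lambda=C\lambda^{\frac{n-1}2+2\delta(p)}.
\]
Note that $\Lambda^{\theta/2}\sim\lambda^{1/q+\delta(b)}$.

If $\theta=1$, then \eqref{admi} forces $n=2$ and $(q,r,b)=(4,\infty,p)$. In this case \eqref{sample} follows from the $TT^*$ argument, since convolution with $|t|^{-1/2}$ maps $L^{4/3}(\R)$ to $L^4(\R)$.

If $0<\theta<1$, apply Lemma \ref{KT} with $H=B_0=L^2$, $B_1=W(p',1)$ and $\alpha=\frac{n-1}2$. The intersection $B_0\cap B_1$ is dense in both spaces. So the duality theorem \cite[Theorem 3.7.1]{BL} and Lemma \ref{emb} give
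\[
B_\theta^*=(L^2,W(p,\infty))_{\theta,2}\subset W(b,r),
\]
and \eqref{sample} follows.
\end{proof}

\subsection{The case $(q,r)=(\infty,2)$}
The second family comes from the finite speed of propagation.

\begin{prop}\label{fsp}
Let $(a,b)$ be a sharp pair. Then for $\lambda\ge1$
\[
\|U_\lambda(t)f\|_{a,\infty;b,2}\lesssim\lambda^{\frac{n+1}2\delta(b)}\|f\|_{L^2}.
\]
\end{prop}

\begin{proof}
Since $U_\lambda(t+k)=U_\lambda(t)U(k)$ and $U(k)$ is unitary, it suffices to consider $t\in I_0$. We claim that
\begin{equation}\label{offdiag}
\|U_\lambda(t)(\mathbf 1_{Q_l}f)\|_{L^a(I_0;L^b(Q_m))}\lesssim\lambda^{\frac{n+1}2\delta(b)}(1+|m-l|)^{-n-1}\|f\|_{L^2(Q_l)}.
\end{equation}
For $|m-l|\le2\sqrt n+2$ this follows from \eqref{single} and \eqref{sharp}. Otherwise $|x-y|\ge\max\{2,|m-l|/2\}$ for $x\in Q_m$ and $y\in Q_l$. Then \eqref{ker} with $N=n+1$ gives $|K_\lambda(x-y,t)|\lesssim|m-l|^{-n-1}$, and \eqref{offdiag} follows again.

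Since $a\ge2$, Minkowski's inequality gives
\[
\|U_\lambda(t)f\|_{L^a(I_0;W(b,2))}\le\Big(\sum_m\|U_\lambda(t)f\|_{L^a(I_0;L^b(Q_m))}^2\Big)^{1/2}.
\]
Now write $f=\sum_l\mathbf 1_{Q_l}f$, and use \eqref{offdiag} and Young's inequality on $\Z^n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}
The number $\sigma_-$ does not depend on $r$. By \eqref{incl} we may therefore decrease $r$ until $(q,r)$ is sharp. Then $\delta(r)\le\frac1{n-1}$, because $q\ge2$.

Assume first that $\tr<\infty$, and write $\delta=\delta(\tr)$. If $\delta\le\frac12\delta(r)$, then \eqref{loc} follows from Proposition \ref{max} and \eqref{incl}. In each remaining case we find $a\in[2,\infty]$ such that
\begin{equation}\label{goal}
\|U_\lambda(t)f\|_{a,q;\tr,r}\lesssim\lambda^{n\delta-1/a}\|f\|_{L^2}\qquad\text{and}\qquad n\delta-\frac1a\le\sigma_-.
\end{equation}
This implies \eqref{loc}. Indeed, if $\tq\le a$ we use \eqref{incl}, and if $\tq>a$ then Lemma \ref{bern} gives the exponent $n\delta-1/\tq\le\sigma_-$.

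\medskip
\noindent\textit{(a) The case $\frac12\delta(r)<\delta\le\delta(r)$.}
Write $\delta=\frac{1+\eta}2\delta(r)$ with $0<\eta\le1$. Define $a$ and $b$ by $\frac1a=\frac\eta q$ and $\delta(b)=\frac12\delta(r)$. Interpolating Proposition \ref{max} with \eqref{single}, we get
\[
\|U_\lambda(t)f\|_{a,q;\tr,r}\le\|U_\lambda(t)f\|_{\infty,q;b,r}^{1-\eta}\|U_\lambda(t)f\|_{q,q;r,r}^\eta\lesssim\lambda^{\delta+1/q}\|f\|_{L^2}.
\]
By \eqref{sharp}, $(n-1)\delta=\frac{1+\eta}q$. Hence $n\delta-\frac1a=\delta+\frac1q\le\sigma_-$, and \eqref{goal} holds.

\medskip
\noindent\textit{(b) The case $\delta(r)\le\delta\le\frac1{n-1}$, $\delta>0$.}
Let $\frac1a=\frac{n-1}2\delta$. Then $(a,\tr)$ is a sharp pair, because $a\ge2$ and $\tr<\infty$. With $\eta=\delta(r)/\delta$ we have $\frac1q=\frac\eta a$ and $\frac1r=\frac{1-\eta}2+\frac\eta{\tr}$. Interpolating Proposition \ref{fsp} with \eqref{single}, we get
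\[
\|U_\lambda(t)f\|_{a,q;\tr,r}\le\|U_\lambda(t)f\|_{a,\infty;\tr,2}^{1-\eta}\|U_\lambda(t)f\|_{a,a;\tr,\tr}^\eta\lesssim\lambda^{\frac{n+1}2\delta}\|f\|_{L^2}.
\]
Since $n\delta-\frac1a=\frac{n+1}2\delta\le\sigma_-$, this is \eqref{goal}.

\medskip
\noindent\textit{(c) The case $\delta>\frac1{n-1}$.}
Define $b<\tr$ by $\delta(b)=\frac1{n-1}$. Case (b), with $b$ in place of $\tr$, gives
\[
\|U_\lambda(t)f\|_{2,q;b,r}\lesssim\lambda^{n\delta(b)-1/2}\|f\|_{L^2}.
\]
Lemma \ref{bern} now gives the estimate in \eqref{goal} with $a=2$. Moreover $n\delta-\frac12\le n\delta-\frac1{\tq}\le\sigma_-$.

\medskip
Finally let $\tr=\infty$ and $\tq>q_n$. Then $\frac1{\tq}<\frac{n-1}4$ and $\frac1q\le\frac{n-1}4$. So for a sufficiently large finite $b$,
\[
n\delta(b)-\frac1{\tq}\ge\max\Big\{\frac{n+1}2\delta(b),\ \delta(b)+\frac1q\Big\}.
\]
By what we have just proved, $\|U_\lambda(t)f\|_{\tq,q;b,r}\lesssim\lambda^{n\delta(b)-1/\tq}\|f\|_{L^2}$. Lemma \ref{bern} then gives \eqref{loc} with the exponent $\frac n2-\frac1{\tq}=\sigma_-$. \qed

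\section{Necessary conditions}\label{sec5}

We complete the proof of Theorem \ref{thm1}. Throughout this section we assume that \eqref{T} holds on $\mathcal S_0$.

\subsection{Conditions (i) and (ii)}
By \eqref{low}, the estimate \eqref{single} holds for $\lambda=1$, and hence for all $\lambda$ by scaling. So $(q,r)$ is wave-admissible.

Given $f\in\mathcal S_0$, \eqref{low} applies to $f(\varepsilon\,\cdot)$ for all small $\varepsilon>0$. Rescaling, we obtain
\[
\|U(t)f\|_{L^q_tL^r_x}\le C\varepsilon^{\sigma-\sigma_+}\|f\|_{\dot H^\sigma}
\]
with $C$ independent of $f$ and $\varepsilon$. Letting $\varepsilon\to0$ shows that $\sigma\le\sigma_+$. If $\sigma=\sigma_+$, this inequality is \eqref{classi}, so $(q,r)$ is not exceptional.

\subsection{The inequality $\sigma\ge\sigma_-$}
We use Knapp-type examples. Fix a nonzero $\chi\in C_0^\infty(\{|\xi|<\frac12\})$ with $\chi\ge0$. For $1\le\mu,\nu\le\lambda$ let
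\[
\widehat f(\xi)=\chi\Big(\frac{\xi_1-\lambda}\nu,\frac{\xi'}\mu\Big),\qquad\xi=(\xi_1,\xi')\in\R\times\R^{n-1},
\]
and put $D=\nu\mu^{n-1}$. Then $\|f\|_{L^2}\sim D^{1/2}$ and $\|f\|_{\dot H^\sigma}\sim\lambda^\sigma\|f\|_{L^2}$. On the support of $\widehat f$ we have $0\le|\xi|-\xi_1\le\mu^2/(4\lambda)$. Thus
\[
x\cdot\xi+t|\xi|-\lambda(x_1+t)=(x_1+t)(\xi_1-\lambda)+x'\cdot\xi'+t(|\xi|-\xi_1)
\]
has modulus at most $\frac34$ when
\[
|x_1+t|\le\frac1{2\nu},\qquad|x'|\le\frac1{2\mu},\qquad0\le t\le\frac\lambda{\mu^2}.
\]
Hence $|U(t)f(x)|\gtrsim D$ there. For fixed $t$ these $x$ fill a set of measure $\sim D^{-1}$ which meets $O(1)$ unit cubes. It follows that
\begin{equation}\label{packet}
\|U(t)f\|_{W(\tr,r)}\gtrsim D^{\delta(\tr)}\|f\|_{L^2}\qquad(0\le t\le\lambda/\mu^2),
\end{equation}
and so \eqref{T} implies
\[
D^{\delta(\tr)}\|\mathbf 1_{[0,\lambda/\mu^2]}\|_{W(\tq,q)}\lesssim\lambda^\sigma.
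\]
Here $\|\mathbf 1_{[0,\tau]}\|_{W(\tq,q)}$ is comparable to $\tau^{1/\tq}$ for $\tau\le1$, and to $\tau^{1/q}$ for $\tau\ge1$. Take $(\nu,\mu)=(\lambda,\lambda)$, $(\lambda,\lambda^{1/2})$, $(\lambda,1)$ and $(1,1)$ in turn, and let $\lambda\to\infty$. This gives
\begin{equation}\label{four}
\sigma\ge\max\Big\{n\delta(\tr)-\frac1{\tq},\ \ \frac{n+1}2\delta(\tr),\ \ \delta(\tr)+\frac1q,\ \ \frac1q\Big\}.
\end{equation}

When $\tq<2$, a wave that focuses many times gives more. Let $\lambda$ be an integer, and let $f$ be the function above with $\nu=\mu=\lambda$. Put
\[
g=\sum_{l=0}^{\lambda-1}\epsilon_lU(-l/\lambda)f,
\]
where the $\epsilon_l$ are independent uniform random signs. Then $\mathbb E\|g\|_{\dot H^\sigma}^2=\lambda\|f\|_{\dot H^\sigma}^2$. Also $\mathbb E[\epsilon_lU(t)g]=U(t-l/\lambda)f$. Using \eqref{packet} on each interval $[\frac l\lambda,\frac{l+1}\lambda]$, we find
\[
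\lambda^{n\delta(\tr)}\|f\|_{L^2}\lesssim\mathbb E\int_0^1\|U(t)g\|_{W(\tr,r)}dt\lesssim\mathbb E\|g\|_{\dot H^\sigma}\lesssim\lambda^{\sigma+\frac12}\|f\|_{L^2}.
\]
Hence $\sigma\ge n\delta(\tr)-\frac12$. Together with \eqref{four}, this gives $\sigma\ge\sigma_-$ when $\tr\ge2$. When $\tr<2$ we have $\sigma_-=\frac1q$, and \eqref{four} alone suffices.

\subsection{Exceptional local exponents}
Let $\tr=\infty$. If also $\tq=\infty$, then \eqref{T} gives $|f(0)|\lesssim\|f\|_{\dot H^\sigma}$. By duality $|\xi|^{-\sigma}\in L^2(\R^n)$, which is false for every $\sigma$.

It remains to consider $\tq\le q_n$. By \eqref{siginf}, we must show that $\sigma>\frac{n+1}4$ and $\sigma>\frac{n-1}2$. For the classical norms this is due to \cite{FW,MS,GLNY}; see also \cite{G}. Following the idea of \cite{MS,GLNY}, we test the wave along a path, which here can be a fixed line.

For $v>0$ we have
\[
\int_0^1U(t)f(-vte_1)\,dt=\frac1{(2\pi)^n}\int M_v(\xi)\widehat f(\xi)\,d\xi,\qquad M_v(\xi)=\int_0^1e^{it(|\xi|-v\xi_1)}dt.
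\]
By \eqref{incl} and \eqref{T}, the left side is $O(\|f\|_{\dot H^\sigma})$. So $|\xi|^{-\sigma}M_v\in L^2$ by duality. Since $|M_v|\ge\cos1$ on the set $E_v=\{\xi:||\xi|-v\xi_1|\le1\}$, we conclude that
\[
\int_{E_v}|\xi|^{-2\sigma}d\xi<\infty.
\]
Now observe that
\[
E_1\supset\{\xi_1\ge1,\ |\xi'|^2\le\xi_1\},\qquad E_{\sqrt2}\supset\{\xi_1\ge1,\ \xi_1\le|\xi'|\le\xi_1+1\}.
\]
On these subsets $|\xi|\sim\xi_1$. Their sections at fixed $\xi_1$ have measure $\sim\xi_1^{(n-1)/2}$ and $\sim\xi_1^{n-2}$, respectively. The convergence of the two integrals therefore requires $\sigma>\frac{n+1}4$ and $\sigma>\frac{n-1}2$. This proves (iii), and Theorem \ref{thm1} follows. \qed

\section{Retarded estimates}\label{sec6}

To prove Theorem \ref{thm2} we use the vector-valued Christ--Kiselev lemma (see also \cite{T2}).

\begin{lem}[\cite{CK}]\label{CK}
Let $Y,Z$ be Banach spaces and $1\le a<b\le\infty$. Let $\mathcal K(t,s)$ be a locally integrable kernel whose values are bounded operators from $Y$ to $Z$. If $F\mapsto\int\mathcal K(t,s)F(s)ds$ has norm $A$ from $L^a(\R;Y)$ to $L^b(\R;Z)$, then $F\mapsto\int_{s<t}\mathcal K(t,s)F(s)ds$ has norm at most $C_{a,b}A$. The same holds for operator matrices from $\ell^a(Y)$ to $\ell^b(Z)$ and their strictly lower triangular parts.
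\end{lem}

As in Section \ref{sec2}, we may assume that all local exponents are at least $2$. The hypotheses then give $q_1'<q$ and $\tq_1'<\tq$. Put $Y=W(\tr_1',r_1')$ and $Z=W(\tr,r)$. By Theorem \ref{thm1} and H\"older's inequality, for every interval $J$,
\begin{equation}\label{dual}
\Big\|\int_JU(-s)F(s)\,ds\Big\|_{\dot H^{-\sigma_1}}\lesssim\|\mathbf 1_JF\|_{\tq_1',q_1';\tr_1',r_1'},
\end{equation}
where the integral is defined by pairing with $\mathcal S_0$. In particular, the integral in \eqref{reta} is an element of $\dot H^\sigma$ for each $t$.

Let $\Pi_N$ be Fourier multipliers whose symbols lie in $C_0^\infty(\R^n\setminus\{0\})$, take values in $[0,1]$, and tend to $1$ at every $\xi\ne0$. They converge strongly to the identity on $\dot H^\sigma$. By Fatou's lemma it suffices to prove \eqref{reta}, uniformly in $N$, for the kernel
\[
\mathcal K(t,s)=U(t-s)|\nabla|^{-\sigma-\sigma_1}\Pi_N.
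\]
This kernel is convolution with a Schwartz function depending continuously on $t-s$. Since $r_1'\le r$, it is continuous with values in the bounded operators from $Y$ to $Z$. By \eqref{dual} and Theorem \ref{thm1}, the untruncated operator $\mathcal TF(t)=\int_\R\mathcal K(t,s)F(s)ds$ satisfies
\begin{equation}\label{full}
\|\mathcal TF\|_{\tq,q;\tr,r}\lesssim\|F\|_{\tq_1',q_1';\tr_1',r_1'}
\end{equation}
uniformly in $N$.

We treat $t\ge0$, the other case being symmetric. We may then assume that $F(s)=0$ for $s<0$. Let $F_l=\mathbf 1_{I_l}F$. For $t\in I_k$,
\begin{equation}\label{split}
\int_0^t\mathcal K(t,s)F(s)ds=\sum_{l<k}\mathcal TF_l(t)+\int_{s<t}\mathcal K(t,s)F_k(s)ds.
\end{equation}
Identify each $I_k$ with $I_0$. Then \eqref{full} says that the matrix $(\mathbf 1_{I_k}\mathcal T\mathbf 1_{I_l})_{k,l}$ is bounded from $\ell^{q_1'}(L^{\tq_1'}(I_0;Y))$ to $\ell^q(L^{\tq}(I_0;Z))$. As $q_1'<q$, the discrete form of Lemma \ref{CK} bounds the first term in \eqref{split}.

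The diagonal entries of this matrix are uniformly bounded, and $\tq_1'<\tq$. So the continuous form of Lemma \ref{CK} gives
\[
\Big\|\int_{s<t}\mathcal K(t,s)F_k(s)ds\Big\|_{L^{\tq}(I_k;Z)}\lesssim\|F\|_{L^{\tq_1'}(I_k;Y)}
\]
uniformly in $k$. Taking the $\ell^q_k$ norm and using $\ell^{q_1'}\subset\ell^q$, we bound the second term. This proves Theorem \ref{thm2}. \qed

\section{Local well-posedness}\label{sec7}

We finally prove Theorem \ref{thm3}. A solution of \eqref{eq} means a fixed point of
\[
\Phi(u)=u_0+\int_0^t\frac{\sin((t-s)|\nabla|)}{|\nabla|}F_\kappa(u(s))\,ds,\qquad u_0=\cos(t|\nabla|)f+\frac{\sin(t|\nabla|)}{|\nabla|}g.
\]
By complex conjugation, our estimates hold for $U(-t)$ as well.

For $n=3$ and $0<\gamma<1$, the exponents
\[
(\tq,q,\tr,r)=\Big(\frac2\gamma,\ \infty,\ \frac2{1-\gamma},\ \frac6{3-2\gamma}\Big)
\]
have $\sigma_-=\sigma_+=\gamma$, so Theorem \ref{thm1} applies to them with regularity $\gamma$. For $T\le1$, the choice $\gamma=\sigma$ gives the space $X_T$. The exponents dual to the choice $\gamma=1-\sigma$ give
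\[
Y_T=L^{2/(1+\sigma)}\big([0,T];W(\tfrac2{2-\sigma},\tfrac6{5-2\sigma})\big).
\]
By Theorems \ref{thm1} and \ref{thm2}, $u_0\in X_1$ and the Duhamel operator maps $Y_T$ to $X_T$ uniformly in $T\le1$.

The assumptions on $\kappa$ give $\kappa\le3\le\frac{1+\sigma}\sigma$, and
\[
\frac{2\kappa}{1+\sigma}\le\frac2\sigma,\qquad\frac{2\kappa}{2-\sigma}\le\frac2{1-\sigma},\qquad\frac{6\kappa}{5-2\sigma}\ge\frac6{3-2\sigma}.
\]
Thus the upper bound on $\kappa$ concerns only local exponents, and the lower bound only a global one. H\"older's inequality and \eqref{incl} now yield
\begin{equation}\label{nonlin}
\|F_\kappa(u)-F_\kappa(v)\|_{Y_T}\lesssim(\|u\|_{X_T}+\|v\|_{X_T})^{\kappa-1}\|u-v\|_{X_T}.
\end{equation}
So there is $M>0$, independent of $T$, such that $\Phi$ has Lipschitz constant at most $\frac12$ on the ball of radius $M$ in $X_T$. Since $2/\sigma<\infty$, we can choose $T$ with $\|u_0\|_{X_T}\le M/2$. Then $\Phi$ maps this ball to itself and has a fixed point $u$. Any two solutions in $X_T$ have small norms on short intervals, so applying \eqref{nonlin} on successive short intervals gives uniqueness.

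We now know that $F_\kappa(u)\in Y_T$. By \eqref{dual} with $\sigma_1=1-\sigma$, the functions $t\mapsto\int_0^tU(\mp s)F_\kappa(u(s))ds$ are continuous in $\dot H^{\sigma-1}$. Hence $(u,\partial_tu)\in C([0,T];\dot H^\sigma\times\dot H^{\sigma-1})$. The time exponents $\frac2{1-\sigma}$ and $\infty$ used to define $Y_T$ both exceed $2$. So Theorem \ref{thm2} applies with every target space allowed by Theorem \ref{thm1}, and the remaining bounds on $u$ follow.

If $(\sigma,\kappa)=(\frac12,3)$ and the data are small, run the same argument with $L^4_{t,x}$ and $L^{4/3}_{t,x}$ on $[0,\infty)\times\R^3$ in place of $X_T$ and $Y_T$. This gives a global solution with all the stated norms finite. In particular it belongs to $X_T$, so it extends the local solution. \qed

\end{document}
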